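\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm,a4paper]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cJ}{\mathcal J}
\newcommand{\E}{\mathbb E}
\newcommand{\les}{\lesssim}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title[Local smoothing and multipliers on cones]{Sharp angularly averaged local smoothing and a characterization of spectral multipliers on cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
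We solve the endpoint local smoothing problem in $L^q_{\rm rad}L^2_{\rm ang}$ for the wave equation on every metric cone of dimension $d\geq2$. The estimate holds at the critical Sobolev exponent for all $2d/(d-1)<q<\infty$. For $2<q\leq 2d/(d-1)$ it fails at the critical exponent, and we find the exact logarithmic loss. We also characterize the spectral multipliers of $L^p_{\rm rad}L^2_{\rm ang}$ for $1<p<2d/(d+1)$; they do not depend on the cross section. The main tool is a bilinear estimate for two waves of arbitrary angular momenta, which comes from an exact interaction identity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the wave equation
\begin{align}\label{eq:wave}
\partial_t^2u+Lu=0,\qquad L=-\partial_r^2-\frac{d-1}{r}\partial_r-\frac1{r^2}\Delta_\Sigma,
\end{align}
on the cone $X=(0,\infty)\times\Sigma$. Here $\Sigma$ is a closed Riemannian manifold of dimension $d-1\geq1$, and we take the Friedrichs extension of $L$. If $\Sigma$ is the unit sphere, then $X=\R^d\setminus\{0\}$. Put
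\[
q_d=\frac{2d}{d-1},\qquad a_q=(d-1)\Big(\frac12-\frac1q\Big),\qquad s_q=a_q-\frac1q ,
\]
so that $s_q>0$ exactly when $q>q_d$.

On $\R^d$, Sogge's local smoothing conjecture \cite{Sogge} asserts that, after integration in time, a wave loses at most $s$ derivatives in $L^q$, $q>2$, whenever $s>\max(s_q,0)$. It was proved for $d=2$ in \cite{GWZ}, and a proof for $d=3$ is given in the preprint \cite{OAI}. The endpoint $s=s_q$ was reached by Heo, Nazarov and Seeger \cite{HNS} for $d\geq4$ and $q>2(d-1)/(d-3)$. In the dual range they characterized the radial Fourier multipliers of $L^p$; see \cite{Cl} for further results when $d=3,4$. Both statements are expected to hold for all $q=p'>q_d$. For multipliers acting on radial functions, the characterization in this full range is due to Garrig\'os and Seeger \cite{GS}.

A general cone has diffraction and conjugate points, and it is natural to average in the angle. We use the norms
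\[
\norm{f}_{\cL^q}=\Big(\int_0^\infty\norm{f(r,\cdot)}_{L^2(\Sigma)}^q\,r^{d-1}dr\Big)^{1/q},
\]
which appear in the work of C\'ordoba \cite{Co} and Mockenhaupt \cite{Mo} on the disc multiplier. The local smoothing estimate becomes
\begin{align}\label{eq:LS}
\norm{e^{it\sqrt L}f}_{L^q([0,1];\cL^q)}\les\norm{(1+L)^{s/2}f}_{\cL^q}.
\end{align}
M\"uller and Seeger \cite{MS2} proved local smoothing in these norms for $2\leq q<q_d$ and every $s>0$, and deduced sufficient conditions of Sobolev type for spectral multipliers. For functions of $r$ alone one can take $s=0$ in this range \cite{MS1}. See \cite{GZZ,JZZ} for more recent work on restriction and Bochner--Riesz estimates on cones.

Two problems remained: to decide whether \eqref{eq:LS} holds at the critical exponent, and to find a necessary and sufficient condition for multipliers of $\cL^p$. As far as we know, for non-radial functions the positive answers were limited to those that follow from the Euclidean results above by averaging over rotations. We solve the first problem for all $2<q<\infty$, and the second in the whole range of \cite{GS}, on every cone.

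Fix $0\leq\varphi\in C_c^\infty((1/2,2))$ with $\varphi=1$ near $1$ and $\sum_{k\in\mathbb Z}\varphi(2^{-k}\lambda)=1$ for $\lambda>0$. Let $S_q(N)$ be the norm of $e^{it\sqrt L}\varphi(\sqrt L/N)$ from $\cL^q$ to $L^q([0,1];\cL^q)$.

\begin{thm}\label{thm:dyadic}
Let $d\geq2$. For all large $N$,
\[
S_q(N)\sim
\begin{cases}
(\log N)^{1/2-1/q},&2\leq q<q_d,\\
(\log N)^{1/q},&q=q_d,\\
N^{s_q},&q_d<q<\infty.
\end{cases}
\]
\end{thm}

For $q>q_d$ the dyadic pieces can be summed without loss.

\begin{thm}\label{thm:Sob}
Let $d\geq2$ and $2<q<\infty$. Then \eqref{eq:LS} holds if and only if $s\geq s_q$ and $s>0$.
\end{thm}

Our approach rests on a geometric fact. Along a geodesic of $X$, the quantity $r^2-t^2$ is an affine function of $t$. Suppose that two geodesics start at radii $y,y'$ and are both at radius $r$ at time $t$. Then their radial velocities differ by $|y^2-y'^2|/(2tr)$, whatever their angular momenta. For waves this becomes an exact identity. We combine it with an interaction functional, in the spirit of Planchon and Vega \cite{PV}. The result is an $L^4$ estimate of Carleson--Sj\"olin type \cite{CS}, proved without a parametrix.

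We next consider multipliers. For a bounded Borel function $m$ on $(0,\infty)$ define
\[
\rho_\tau(t)=\frac1{2\pi}\int\varphi(\lambda)m(\tau\lambda)e^{-it\lambda}d\lambda,\qquad
A_p(m)=\sup_{\tau>0}\norm{(1+|t|)^{a_{p'}}\rho_\tau}_{L^p(\R)}.
\]
Let $1<p<2d/(d+1)$. The theorem of \cite{GS} states that $A_p(m)$ is comparable to the norm of $m(|D|)$ on the radial functions in $L^p(\R^d)$, and also to $\sup_\tau\norm{\mathcal F^{-1}[\varphi(|\xi|)m(\tau|\xi|)]}_{L^p(\R^d)}$.

\begin{thm}\label{thm:mult}
Let $d\geq2$ and $1<p<2d/(d+1)$. Then
\[
\norm{m(\sqrt L)}_{\cL^p\to\cL^p}\sim A_p(m).
\]
Thus $m(\sqrt L)$ is bounded on $\cL^p$ if and only if $m(|D|)$ is bounded on the radial functions in $L^p(\R^d)$.
\end{thm}

\begin{rem}
The upper bounds in all three theorems hold, with the same proofs, if $-\Delta_\Sigma$ is replaced by any nonnegative self-adjoint operator with compact resolvent. This covers wedges with Dirichlet or Neumann conditions, nonnegative inverse square potentials, and the Aharonov--Bohm operator. All results concern the norms $\cL^q$; we make no claim about $L^q(X)$.
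\end{rem}

\section{Definitions and notation}

We write $x\les y$ if $x\leq Cy$, and $x\sim y$ if also $y\les x$. Constants may depend on $\Sigma$, the exponents and the cutoffs. They do not depend on the order $\nu$ of the Bessel functions. Set
\[
\jb r=1+|r|,\quad \kappa=\frac{d-1}2,\quad \nu_*=\frac{d-2}2,\quad \omega(r)=\min(r,1)^\kappa,\quad E_\nu(s)=\sqrt sJ_\nu(s).
\]

Let $e_j$ be an orthonormal basis of $L^2(\Sigma)$ with $-\Delta_\Sigma e_j=(\nu_j^2-\nu_*^2)e_j$, $\nu_j\geq\nu_*$. We identify the function $r^{-\kappa}\sum_jf_j(r)e_j$ with the $\ell^2$-valued function $f=(f_j)$. We write $|f(r)|$ for its $\ell^2$ norm and $[f](r)=r^{-\kappa}|f(r)|$. With $d\sigma=r^{d-1}dr$,
\[
\norm f_{\cL^q}=\norm{[f]}_{L^q(\sigma)}=\norm{r^{-a_q}f}_q,
\]
where $\norm\cdot_q$ refers to Lebesgue measure. Let $\cM$ be the uncentered maximal operator for the doubling measure $\sigma$. Let $\E_i$ denote $\sigma$-averaging over the dyadic intervals of length $2^{-i}$.

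We use the following facts from \cite{CT}. On a component with $\nu_j=\nu$, the operator $L$ acts as $L_\nu=-\partial_r^2+(\nu^2-\frac14)r^{-2}$. The Hankel transform $\hat f(\lambda)=\int_0^\infty E_\nu(r\lambda)f(r)dr$ is a unitary involution of $L^2(0,\infty)$, and it turns $m(\sqrt{L_\nu})$ into multiplication by $m$. The kernel of $\cos(t\sqrt{L_\nu})$ is supported in $|r-y|\leq|t|$. By Bessel's equation, if $\hat f\in C_c^\infty(0,\infty)$ then
\begin{align}\label{eq:Y}
\widehat{r^2f}=Y\hat f,\qquad Y=-\partial_\lambda^2+V_\nu,\quad V_\nu=(\nu^2-\tfrac14)\lambda^{-2}.
\end{align}

\begin{lem}\label{lem:Bessel}
Let $\nu\geq\nu_*$, let $\mathcal I\subset(0,\infty)$ be a compact interval, and let $k,n\geq0$ be integers. Then
\begin{align}
\int_0^S|E_\nu(s)|^2ds&\les S\,\omega(S)^2,\label{eq:B1}\\
\nu^k\norm{\partial_\lambda^nE_\nu(r\lambda)}_{L^2_\lambda(\mathcal I)}&\les\jb r^{k+n}\omega(r).\label{eq:B2}
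\end{align}
Moreover, $|E_\nu(r\lambda)|\les2^{-\nu}\omega(r)$ for $\lambda\in\mathcal I$ and $\nu\geq C_{\mathcal I}\jb r$.
\end{lem}

\begin{proof}
Weber's formula \cite[\S13.31]{Wa} gives
\[
\int_0^\infty e^{-s^2/S^2}E_\nu(s)^2ds=xe^{-x}I_\nu(x),\qquad x=S^2/2.
\]
The function $I_\nu(x)$ decreases in $\nu\geq0$, and $e^{-x}I_{\nu_*}(x)\les\min(x^{\nu_*},x^{-1/2})$. This proves \eqref{eq:B1}. The last assertion follows from $|J_\nu(s)|\leq(s/2)^\nu/\Gamma(\nu+1)$. Finally, $g(\lambda)=E_\nu(r\lambda)$ solves $g''=(V_\nu-r^2)g$. The interpolation inequality for $g'$ and differentiation of this equation give $\norm{g^{(n)}}_{L^2(\mathcal I)}\les(\jb r+\nu)^n\norm g_{L^2(\mathcal I)}$. Together with the other two bounds, this yields \eqref{eq:B2}.
\end{proof}

Suppose that $\supp\hat G\subset\mathcal I$, and that $\cJ$ is an interval of length at most $M$, where $M\geq1$. Then
\begin{align}
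|G(r)|+\frac r{\jb r}|G'(r)|&\les\omega(r)\norm G_2,\label{eq:Bern}\\
\int_\cJ\int_0^\infty|e^{it\sqrt L}G|^2\,\frac{dr}r\,dt&\les\log(2M)\norm G_2^2.\label{eq:LE}
\end{align}
Indeed, \eqref{eq:Bern} follows from \eqref{eq:B2}. For \eqref{eq:LE}, use Plancherel's theorem in $t$ and \eqref{eq:B1} where $r\leq M$, and conservation of the $L^2$ norm where $r>M$.

Throughout, $\psi\in C_c^\infty(0,\infty)$ is an arbitrary real cutoff, and
\[
Uf(t,\cdot)=U_tf=e^{it\sqrt L}\psi(\sqrt L)f.
\]
On each component, $U_t$ has the kernel
\[
K_\nu(t,r,y)=\int e^{it\lambda}\psi(\lambda)E_\nu(r\lambda)E_\nu(y\lambda)d\lambda .
\]

\begin{lem}\label{lem:kernel}
Let $\delta=\dist(|t|,[|r-y|,r+y])=\dist(y,[||t|-r|,|t|+r])$. For every $n$,
\[
|K_\nu(t,r,y)|\les\omega(r)\omega(y)\jb\delta^{-n}.
\]
For $t=0$ this also holds if $\psi$ is an even Schwartz function.
\end{lem}

\begin{proof}
We may take $t\geq0$. Continue $E_\nu$ to the closed upper half plane. There $|E_\nu(z)|\leq C_\nu e^{\im z}$, and $|E_\nu(-s)|=|E_\nu(s)|$ for real $s$. By \eqref{eq:B1},
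\begin{align}\label{eq:triv}
\int_\R|b(\lambda)E_\nu(r\lambda)E_\nu(y\lambda)|d\lambda\les\omega(r)\omega(y)\sup_\lambda\jb\lambda^{d+1}|b(\lambda)|.
\end{align}
This settles the case $\delta\leq1$. Otherwise write $e^{it\lambda}\psi=b_1+b_2$, where $b_1=\int h(s)e^{is\lambda}ds$ with $h$ smooth and supported in $|s-t|\leq\delta/2$, and $\jb\lambda^{d+1}|b_2|\les\delta^{-n}$.

If $t>r+y$, then $\int_\R b_1(\lambda)E_\nu(r\lambda)E_\nu(y\lambda)d\lambda=0$ by Cauchy's theorem. If $t<|r-y|$, then for $\lambda>0$ we have $e^{it\lambda}\psi(\lambda)=\sum_{i=1,2}(b_i(\lambda)+b_i(-\lambda))$, and the term $i=1$ contributes nothing by finite speed of propagation. In both cases \eqref{eq:triv} bounds the contribution of $b_2$. The second argument also applies to even $\psi$ when $t=0$.
\end{proof}

The case $t=0$ has several consequences. First, $[\psi(\sqrt L)f]\les\cM[f]$. By scaling and interpolation between $q=2$ and $q=\infty$,
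\begin{align}\label{eq:LP}
\sum_{k\in\mathbb Z}\norm{\psi_k(2^{-k}\sqrt L)f}_{\cL^q}^q\les\norm f_{\cL^q}^q,\qquad2\leq q<\infty,
\end{align}
for any bounded family $\psi_k$ in $C_c^\infty(0,\infty)$. Second, Schur's test gives, for Lipschitz $\chi$ and $R\geq1$,
\begin{align}\label{eq:comm}
\norm{[\psi(\sqrt L),\chi]}_{2\to2}\les\norm{\chi'}_\infty,\qquad
\norm{[\psi(\sqrt L),r^2]1_{(0,R)}}_{2\to2}\les R.
\end{align}

\section{Bilinear estimates}

In this section $1\leq M\leq T$, and $\cJ\subset[T,2T]$ and $I\subset(0,\infty)$ are intervals with $|\cJ|\leq M$ and $|I|\leq8M$. We put
\[
R=T+\sup I,\qquad\Lambda=\log(2M),\qquad d\mu=\frac{dr\,dt}{tr}\ \text{ on }\cJ\times(0,\infty).
\]

\begin{lem}[Bilinear estimate]\label{lem:bil}
Let $\nu,\nu'\geq\nu_*$. For $F\in L^2(I\times I)$ define
\[
\cB F(t,r)=\iint K_\nu(t,r,y)K_{\nu'}(t,r,y')F(y,y')\,dy\,dy'.
\]
Then, with $w=|y^2-y'^2|+R$,
\[
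\int|\cB F|^2d\mu\les\iint|F|^2\big(w^{-1}+\Lambda R^{1/2}w^{-3/2}\big)dy\,dy'.
\]
\end{lem}

\begin{proof}
On $\mathcal H=L^2((0,\infty)^2)$, let $D_1=\sqrt{L_\nu}$ act in $y$ and let $D_2=\sqrt{L_{\nu'}}$ act in $y'$. Let $Z$ be multiplication by $y^2-y'^2$. Let $\mathcal H_0$ consist of the functions whose double Hankel transform is supported in $(\supp\psi)^2$. For $G\in\mathcal H_0$ set
\[
\Gamma_0G(t,r)=(e^{it(D_1+D_2)}G)(r,r).
\]
By \eqref{eq:Bern} in the second variable, and then \eqref{eq:LE} in the first,
\begin{align}\label{eq:G0}
|\Gamma_0G(t,r)|\les\norm{(e^{itD_1}G)(r,\cdot)}_2,\qquad
\norm{\Gamma_0G}_{L^2(\mu)}^2\les\frac\Lambda T\norm G^2.
\end{align}

{\bf Step 1.} The interaction identity.

Let $G=\sum_ig_i\otimes h_i$ be a finite sum, with $\hat g_i,\hat h_i$ smooth and supported in $\supp\psi$. We claim that
\begin{align}\label{eq:int}
|\re\jb{\Gamma_0G,\Gamma_0ZD_1D_2G}_{L^2(\mu)}|\les\norm G^2.
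\end{align}

Consider first one wave $u=e^{itD}g$, where $D=\sqrt{L_\nu}$. Write $\mathcal WH=\int e^{it\lambda}E_\nu(r\lambda)H(\lambda)d\lambda$ and take $H=\lambda\hat g$. Since $r\partial_rE_\nu(r\lambda)=\lambda\partial_\lambda E_\nu(r\lambda)$, integration by parts and \eqref{eq:Y} give
\[
r\partial_ru=-\mathcal W(H'+itH),\qquad r^2\mathcal WH=\mathcal W(YH-2itH'+t^2H).
\]
Eliminating $H'$, we get
\[
\partial_ru=\frac i{2tr}\Big(e^{itD}(y^2Dg)-(t^2+r^2)e^{itD}Dg\Big),\qquad\partial_tu=ie^{itD}Dg.
\]
Hence, for $u_i=e^{itD_1}g_i$ and $v_i=e^{itD_2}h_i$, viewed as functions of $(t,r)$,
\begin{align}\label{eq:null}
du_i\wedge dv_i=\frac1{2tr}\,\Gamma_0ZD_1D_2(g_i\otimes h_i)\,dt\wedge dr.
\end{align}

For each pair of indices $i,k$ put
\[
A=u_i\bar u_k,\quad B=v_i\bar v_k,\quad\alpha=\bar u_kdu_i-u_id\bar u_k,\quad\beta=\bar v_kdv_i-v_id\bar v_k.
\]
By \eqref{eq:null},
\begin{align*}
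\frac1{tr}\re\big(\overline{\Gamma_0G}\;\Gamma_0ZD_1D_2G\big)dt\wedge dr
&=\sum_{i,k}(\bar u_k\bar v_k\,du_i\wedge dv_i+u_iv_i\,d\bar u_k\wedge d\bar v_k)\\
&=\frac12\sum_{i,k}(dA\wedge dB+\alpha\wedge\beta).
\end{align*}
Write $\alpha=\alpha^0dt+\alpha^1dr$, and similarly for $\beta$. The wave equation gives $\partial_t\alpha^0=\partial_r\alpha^1$ and $\partial_t\beta^0=\partial_r\beta^1$. Each $u_i$ decays rapidly as $r\to\infty$, and equals $r^{\nu+1/2}$ times a smooth even function of $r$. The same holds for $v_i$ with $\nu'$. Thus $A,B,\alpha^1,\beta^1$ vanish at $r=0$, and
\begin{align*}
\int(A_tB_r-A_rB_t)dr&=\frac d{dt}\int AB_r\,dr,\\
\int(\alpha^0\beta^1-\alpha^1\beta^0)dr&=-\frac d{dt}\iint_{r<r'}\alpha^0(r)\beta^0(r')\,dr\,dr'.
\end{align*}
Now sum over $i,k$, and write $\Psi(r,r')=e^{it(D_1+D_2)}G$. The real part in \eqref{eq:int} is then the increment over $\cJ$ of
\[
\frac12\int(\partial_{r'}|\Psi|^2)(r,r)dr+\re\iint_{r<r'}\big(\bar\Psi\,D_1D_2\Psi+\overline{D_1\Psi}\,D_2\Psi\big)dr\,dr'.
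\]
The second term is $O(\norm G^2)$. By \eqref{eq:Bern}, the first integrand is bounded by a multiple of $\omega(r)^2\jb rr^{-1}\norm{\Psi(r,\cdot)}_2^2$, and $\omega(r)^2\jb rr^{-1}\les1$. This proves \eqref{eq:int}.

{\bf Step 2.} Reduction to bounded operators.

Choose $0\leq\chi\leq1$ with $\chi=1$ on $I$ and $|\chi'|\leq1/M$, supported in the $M$-neighborhood $\tilde I$ of $I$. Let $\zeta$ be continuous, equal to $y^2$ on $\tilde I$, and locally constant outside $\tilde I$. Put $\tilde Z=\zeta(y)-\zeta(y')$. Then $|\zeta'|\les R$ and $|\tilde Z|\les RM$. Choose a positive function $b\in1+C_c^\infty(0,\infty)$ with $b(\lambda)=\lambda$ on $\supp\psi$. Define
\[
P=b(D_1)b(D_2),\qquad\Phi=\psi(D_1)\psi(D_2),\qquad\chi_2=\chi\otimes\chi,
\]
\[
\cZ=\tfrac12(P\tilde Z+\tilde ZP),\qquad\Gamma=\Gamma_0\Phi\chi_2.
\]
The operator $\cZ$ is bounded and self-adjoint, and $\norm P+\norm{P^{-1}}\les1$. By \eqref{eq:comm},
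\[
\norm{[Z,\Phi P]\chi_2}\les R,\qquad\norm{[P,\chi_2]}\les M^{-1},\qquad\norm{[P,\tilde Z]}\les R.
\]
Since $Z\chi_2=\chi_2\tilde Z$, these three bounds give
\[
ZD_1D_2\Phi\chi_2=Z\Phi P\chi_2=\Phi\chi_2\cZ+\mathcal E,\qquad\norm{\mathcal E}\les R.
\]
The range of $\mathcal E$ lies in $\mathcal H_0$, because $Z$ is a differential operator on the Hankel side. We claim that, for all $F\in\mathcal H$,
\begin{align}
\norm{\Gamma F}&\les(\Lambda/R)^{1/2}\norm F,\label{eq:a1}\\
|\re\jb{\Gamma F,\Gamma\cZ F}|&\les\norm F^2+(\Lambda R)^{1/2}\norm F\norm{\Gamma F},\label{eq:a2}
\end{align}
where $\Gamma F$ is measured in $L^2(\mu)$.

By density, \eqref{eq:int} holds for $G=\Phi\chi_2F$. So for \eqref{eq:a2} we only have to bound $\jb{\Gamma F,\Gamma_0\mathcal EF}$. If $R\leq100T$, both claims follow from \eqref{eq:G0}. If $R>100T$, then $\tilde I\subset[R/2,2R]$. On $\{r\leq R/4\}$, Lemma \ref{lem:kernel} shows that $\Gamma F$ has norm $O(R^{-10}\norm F)$. On $\{r>R/4\}$, the first bound in \eqref{eq:G0} shows that $\Gamma_0G$ has norm $O(R^{-1/2}\norm G)$ for every $G\in\mathcal H_0$. Both claims follow again.

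{\bf Step 3.} Inverting $\cZ$.

We adapt the semigroup solution of the equation $Q\cZ+\cZ Q=K$ (see \cite{He}). Let $W=|\cZ|+R$. Suppose that $F$ lies in one of the spectral subspaces $\{\cZ\geq0\}$, $\{\cZ<0\}$, and put $F_s=e^{-sW}F$. Then $WF_s=(\pm\cZ+R)F_s$, so \eqref{eq:a1} and \eqref{eq:a2} give
\[
\Big|\frac d{ds}\norm{\Gamma F_s}^2\Big|\les\norm{F_s}^2+(\Lambda R)^{1/2}\norm{F_s}\norm{\Gamma F_s}.
\]
Integrate from $s$ to $\infty$ and absorb $\sup_s\norm{\Gamma F_s}$. This yields
\[
\norm{\Gamma F}^2\les\int_0^\infty\norm{F_s}^2ds+\Lambda R\Big(\int_0^\infty\norm{F_s}ds\Big)^2.
\]
Since $\norm{F_s}\les s^{-3/4}e^{-sR/2}\norm{W^{-3/4}F}$, we obtain
\[
\norm{\Gamma F}^2\les\norm{W^{-1/2}F}^2+\Lambda R^{1/2}\norm{W^{-3/4}F}^2.
\]
By the triangle inequality this holds for every $F\in\mathcal H$.

Finally, $\norm{\tilde ZF}\les\norm{P\tilde ZF}\les\norm{\cZ F}+R\norm F$. Hence $(|\tilde Z|+R)^2\leq CW^2$. The L\"owner--Heinz inequality gives $W^{-2\theta}\leq C(|\tilde Z|+R)^{-2\theta}$ for $\theta=1/2$ and $\theta=3/4$. If $F$ is supported in $I\times I$, then $\Gamma F=\cB F$, and $|\tilde Z|+R=w$ on $\supp F$. The lemma follows.
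\end{proof}

The weight in Lemma \ref{lem:bil} does not depend on $\nu,\nu'$. We can therefore sum over all pairs of components.

\begin{lem}\label{lem:L4}
Let $f$ be $\ell^2$-valued and supported in $I$, and put $A^4=\int|f|^4dy/y$. Then
\[
\int|Uf|^4d\mu\les\Lambda A^4,\qquad\int|Uf|^qd\mu\les(RM)^{q/4-1}A^q\quad(4<q<\infty).
\]
\end{lem}

\begin{proof}
Let $\cB$ act on the $(j,k)$ component with $(\nu,\nu')=(\nu_j,\nu_k)$. Then $|Uf|^2=|\cB(f\otimes f)|$. For dyadic $1\leq D\les M$, let $F_D$ be the restriction of $f\otimes f$ to $\{RD\leq w<2RD\}$. On this set $|y-y'|\leq2RD/y$. Using $2|f(y)|^2|f(y')|^2\leq|f(y)|^4+|f(y')|^4$ and symmetry, we get $\norm{F_D}_2^2\les RD\,A^4$. Lemma \ref{lem:bil} now gives
\[
\int|Uf|^4d\mu\les\sum_D(1+\Lambda D^{-1/2})A^4\les\Lambda A^4.
\]
It also gives $\norm{\cB F_D}_{L^2(\mu)}^2\les\log(2+M/D)A^4$. On the other hand, $\norm{\cB F_D}_\infty\les\norm{F_D}_2$ by \eqref{eq:Bern}. Hence
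\[
\norm{\cB F_D}_{L^{q/2}(\mu)}\les\log(2+M/D)\,(RD)^{1/2-2/q}A^2.
\]
For $q>4$ the sum over $D$ is $O((RM)^{1/2-2/q}A^2)$.
\end{proof}

\section{Local smoothing}

In this section we prove Theorems \ref{thm:dyadic} and \ref{thm:Sob}. We write $a=a_q$.

Tile $[1,\infty)^2$, in the $(t,r)$ plane, by the squares $Q$ that have one side $[M,2M)$ and the other side $[R_Q,R_Q+M)$. Here $M\geq1$ is dyadic and $R_Q\in\{M,2M,3M,\dots\}$. On $Q$ we have $tr\sim R_QM$. Let $I_Q=\{y>0:|y-R_Q|\leq4M\}$. For fixed $M$ these intervals have bounded overlap. For $t>0$ write
\[
U=U^0+U^1,\qquad U^0f=\sum_Q1_Q\,U(1_{I_Q}f).
\]
By Lemma \ref{lem:kernel}, for every $n$,
\begin{align}\label{eq:tail0}
|U^1f(t,r)|\les\omega(r)\jb{\min(t,r)}^{-n}\int\jb{y-\max(t,r)}^{-n}\omega(y)|f(y)|dy.
\end{align}
Since $0\leq a\leq\kappa$, Young's inequality gives
\begin{align}\label{eq:tail}
\norm{\jb t^{-a}r^{-a}U^1f}_{L^q((0,\infty)^2)}\les\norm f_{\cL^q},\qquad2\leq q\leq\infty.
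\end{align}

\begin{lem}\label{lem:box}
Let $C_q(M)=M^{1/q}(\log2M)^{1/2-1/q}$ for $2\leq q\leq4$, and $C_q(M)=M^{1/2-1/q}$ for $4<q<\infty$. If $Q$ has side $M$ and $f$ is supported in $I_Q$, then
\[
\norm{Uf}_{L^q(Q)}\les C_q(M)\norm{(R_Q/y)^{1/2-1/q}f}_q.
\]
\end{lem}

\begin{proof}
For $q=2$ this follows from conservation of the $L^2$ norm. For $q\geq4$ apply Lemma \ref{lem:L4}, with $\cJ$ the time side of $Q$ and $I=I_Q$, so that $R\sim R_Q$. When $q>4$ use also H\"older's inequality, in the form
\[
R^{1/4}A\les M^{1/4-1/q}\norm{(R/y)^{1/2-1/q}f}_q.
\]
For $2<q<4$ interpolate with change of weights.
\end{proof}

Since $a\geq1/2-1/q$ and $y\les R_Q$ on $I_Q$, it follows that
\begin{align}\label{eq:boxsum}
\sum_{Q\text{ of side }M}\norm{(tr)^{-a}U^0f}_{L^q(Q)}^q\les\big(M^{-a}C_q(M)\big)^q\norm f_{\cL^q}^q.
\end{align}
When $d=2$ and $q>4$, the right side does not decay in $M$. For that case we need the following bound.

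\begin{lem}\label{lem:conc}
If $1\leq r\leq t/4$, then $\norm{\dist(y,\{t-r,t+r\})K_\nu(t,r,y)}_{L^2_y}\les1+\nu^2/r$.
\end{lem}

\begin{proof}
The function $K_\nu(t,r,\cdot)$ is the Hankel transform of $e^{it\lambda}g$, where $g=\psi(\lambda)E_\nu(r\lambda)$. Let $H=Y-r^2$. By \eqref{eq:Y}, multiplication by $\pi(y)=(y^2-t^2-r^2)^2-4t^2r^2$ corresponds to applying to $g$ the operator
\[
(H-2it\partial_\lambda)^2-4t^2r^2=H^2-4it\partial_\lambda H+2itV_\nu'+4t^2(H-V_\nu).
\]
Now $Hg=-\psi''E_\nu(r\lambda)-2\psi'\partial_\lambda E_\nu(r\lambda)$. By \eqref{eq:B2}, the $L^2$ norms of
\[
Hg,\quad\partial_\lambda Hg,\quad H^2g,\quad V_\nu'g,\quad V_\nu g
\]
are $O(r)$, $O(r^2)$, $O(r^3)$, $O(r^2)$, $O(1+\nu^2)$ respectively. Thus $\norm{\pi K_\nu}_2\les t^2(r+\nu^2)$. Finally,
\[
|\pi(y)|=|y^2-(t+r)^2|\,|y^2-(t-r)^2|\gtrsim t^2r\dist(y,\{t-r,t+r\}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyadic}, upper bounds]
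By scaling, $N\,S_q(N)^q$ is the best constant in
\[
\int_0^N\norm{U_tf}_{\cL^q}^qdt\leq C\norm f_{\cL^q}^q
\]
when $\psi=\varphi$. We bound this constant for any $\psi$. Let $\norm f_{\cL^q}=1$. By \eqref{eq:tail}, $U^1$ contributes $O(N^{aq})$, which is acceptable. It remains to estimate, for dyadic $1\leq T\leq N$,
\[
\mathcal A_T=\int_T^{2T}\!\!\int_0^\infty|U^0f|^qr^{-aq}dr\,dt.
\]
Our bounds will grow geometrically in $T$, so they can be summed. By \eqref{eq:boxsum},
\begin{align}\label{eq:AT}
\mathcal A_T\les T^{aq}\sum_{M\leq T}\big(M^{-a}C_q(M)\big)^q.
\end{align}

{\bf Case 1:} $q<q_d$. Then $q<4$ and $aq<1$, so $\mathcal A_T\les T(\log2T)^{q/2-1}$.

{\bf Case 2:} $q=q_d$. Then $q\leq4$ and $aq=1$. The region $r\geq2T$ contains only squares with $M=T$, and contributes $O(T\log2T)$. In the region $r<2T$, the function $U^0f$ depends only on $f1_{(0,8T]}$. For $f$ supported in $(0,8T]$ we have
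\[
\int_T^{2T}\!\!\int_0^\infty|Uf|^p\,\frac{dr}r\,dt\les T\log(2T)\int|f|^p\,\frac{dy}y
\]
for $p=2$ by \eqref{eq:LE}, and for $p=4$ by Lemma \ref{lem:L4}. By interpolation this holds for $p=q$. Together with \eqref{eq:tail}, it gives $\mathcal A_T\les T\log2T$.

{\bf Case 3:} $q>q_d$ and $d\geq3$. The sum in \eqref{eq:AT} is bounded, so $\mathcal A_T\les T^{aq}$.

{\bf Case 4:} $q>4$ and $d=2$. The squares with $M>T/16$ contribute $O(T^{aq})$. For $M\leq T/16$, the squares of side $M$ tile $\Omega_M=[T,2T)\times[M,2M)$, and $y\sim T$ on their intervals $I_Q$. To get $\mathcal A_T\les T^{aq}$, it therefore suffices to show that, for all $f$,
\begin{align}\label{eq:2d}
\sum_{M\leq T/16}M^{-aq}\norm{U^0f}_{L^q(\Omega_M)}^q\les\norm f_q^q.
\end{align}
By Lemma \ref{lem:box}, the operators $M^{-a_p}U^0:L^p\to L^p(\Omega_M)$ are uniformly bounded for each $4<p<\infty$. We improve this at $p=\infty$.

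Suppose that $f$ has only components with $\nu_j\leq V$, where $V\geq M^{1/2}$. Apply the Cauchy--Schwarz inequality with the weight $1+MV^{-2}\dist(y,\{t\pm r\})$. Lemma \ref{lem:conc} and \eqref{eq:B2} give
\[
M^{-1/2}|U^0f|\les(V/M)\norm f_\infty\quad\text{on }\Omega_M.
\]
If instead $f$ has only components with $\nu_j\geq CM$, then Lemma \ref{lem:Bessel} gives the same bound with $2^{-M}$ in place of $V/M$.

Let $\Pi_V$ be the projection to the components with $V/2<\nu_j\leq V$. Interpolating with some $p\in(4,q)$, we find $\theta>0$ such that
\[
M^{-a}\norm{U^0f}_{L^q(\Omega_M)}\les M^{-\theta/2}\norm f_q+\sum_{V\les M,\ V\text{ dyadic}}(V/M)^\theta\norm{\Pi_Vf}_q.
\]
Since $\sum_V\norm{\Pi_Vf}_q^q\leq\norm f_q^q$, Young's inequality gives \eqref{eq:2d}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dyadic}, lower bounds]
Here $\psi=\varphi$.

{\bf Case 1:} $q\geq q_d$. We use one fixed component. Let $\hat f=e^{-iN\lambda}\tilde\varphi$, where $\tilde\varphi\in C_c^\infty(0,\infty)$ equals $1$ on $\supp\varphi$. The asymptotic expansion of $J_\nu$ for fixed $\nu$ and integration by parts give $|f(y)|\les\omega(y)\jb{y-N}^{-n}$. So $\norm f_{\cL^q}\les N^{-a}$. They also give $|Uf(t,r)|\gtrsim1$ when $r\geq C$ and $|t+r-N|\leq c$. Therefore
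\[
N\,S_q(N)^q\gtrsim N^{aq}\int_C^{N/2}r^{-aq}dr,
\]
which is the required bound.

{\bf Case 2:} $q<q_d$. We use a Besicovitch set, following the idea of Fefferman \cite{Fe} and Wolff \cite{Wo}, in the form given in \cite{Ke}. Choose $l$ with $4^l\leq N<4^{l+1}$. For $\epsilon\in\{0,1\}^l$ set
\[
\xi_\epsilon=\sum_{i=1}^l\epsilon_i2^{-i},\qquad c_\epsilon=\sum_{i=1}^l\epsilon_i2^{-i}(1+i/l).
\]
If $|x-1-k/l|\leq1/l$, then $\epsilon_1,\dots,\epsilon_k$ determine $\xi_\epsilon x-c_\epsilon$ up to $O(2^{-k}/l)$. Hence the $C2^{-l}$-neighborhoods of the lines $z=\xi_\epsilon x-c_\epsilon$, $1\leq x\leq2$, have a union of measure $O(1/l)$.

Put $Y_\epsilon=N^2(5+\xi_\epsilon)$, $p_\epsilon=N(2-c_\epsilon/2)$ and $b_\epsilon=(Y_\epsilon-p_\epsilon^2)^{1/2}$. Then $b_\epsilon\sim N$ and $b_\epsilon^2\leq\frac56Y_\epsilon$. By Weyl's law we can assign distinct components to the $2^l$ indices $\epsilon$, with orders $\nu_\epsilon$, so that $\lambda_\epsilon=\nu_\epsilon/b_\epsilon$ lies in a fixed compact subset of the interior of $\{\varphi=1\}$. Fix $\eta\in C_c^\infty(-1,1)$ with $\norm\eta_2=1$, and let $f$ have the components
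\[
\hat f_\epsilon(\lambda)=N^{1/4}\eta(N^{1/2}(\lambda-\lambda_\epsilon))e^{ip_\epsilon\lambda}.
\]
Since $Y_\epsilon+2tp_\epsilon+t^2=b_\epsilon^2+(p_\epsilon+t)^2$, differentiation gives
\begin{align}\label{eq:packet}
\big|(Y-Y_\epsilon-2tp_\epsilon-t^2)^n(e^{it\lambda}\hat f_\epsilon)\big|\les N^{3n/2+1/4},\qquad0\leq t\leq N.
\end{align}

For $s>\nu\geq1/2$ one has $|E_\nu(s)|\leq(1-\nu^2/s^2)^{-1/4}$; see \cite[\S13.74]{Wa}. So \eqref{eq:Y} and \eqref{eq:packet} with $t=0$ give
\[
|f_\epsilon(y)|\les N^{-1/4}\jb{(y^2-Y_\epsilon)/N^{3/2}}^{-n}\qquad\text{if }|y^2-Y_\epsilon|\leq cN^2.
\]
For the other $y$ we use $|E_\nu(s)|\les\omega(s)\jb s^{1/2}$, and get $|f_\epsilon(y)|\les\omega(y)(N+y)^{-n}$. The numbers $Y_\epsilon$ are $N^{3/2}$-separated. Hence $\norm f_{\cL^q}\les N^{-a-1/4+1/q}$.

By \eqref{eq:packet} with $n=1$, at least half of the mass of $U_tf_\epsilon$ lies in the set
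\[
|r^2-t^2-Y_\epsilon-2tp_\epsilon|\leq CN^{3/2}.
\]
Let $\Omega$ be the union of these sets over all $\epsilon$ and $N/2\leq t\leq N$. On $\Omega$ we have $r\sim N$. In the variables $x=N/t$ and $z=(r^2-t^2)/(Nt)-5x-4$, the set $\Omega$ lies in the union of neighborhoods considered above. So $|\Omega|\les N^2/l$. Since $\int_\Omega|Uf|^2\gtrsim N^{3/2}$, H\"older's inequality gives
\[
\norm{r^{-a}Uf}_{L^q(\Omega)}\gtrsim N^{-a-1/4+2/q}\,l^{1/2-1/q}.
\]
Thus $S_q(N)\gtrsim l^{1/2-1/q}$.
\end{proof}

To sum over frequencies we use the sharp maximal function, as in \cite{PRS}. We need two more lemmas.

\begin{lem}\label{lem:avg}
If $1\leq2^l\leq T$ and $|t|\leq T$, then $\norm{\E_{-l}[U_tf]}_\infty\les2^{-l/2}T^\kappa\norm f_{\cL^\infty}$.
\end{lem}

\begin{proof}
We may assume that $t\geq0$ and $|f(y)|\leq y^\kappa$. Let $B\subset[1,\infty)$ be a dyadic interval with $|B|\leq T$. We claim that $\norm{[U_tf]}_{L^2(B,dr)}\les T^\kappa$.

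By \eqref{eq:tail0}, $[U^1f]\les1+T^\kappa\jb r^{-2}$, which is acceptable since $\kappa\geq1/2$. On the slice at time $t$ of a square $Q$ of side $M\leq T$, conservation of the $L^2$ norm bounds the $L^2(dr)$ norm of $[U^0f]$ by $C(R_Q/r)^\kappa M^{1/2}$. The squares whose time side is $[M,2M)$ have $r\sim R_Q$, and together they contribute $O(T^{1/2})$. At most one other square meets $\{t\}\times B$. For it $r\sim M$ and $R_Q\leq T$, so it contributes $O(T^\kappa)$. This proves the claim.

The lemma follows for every dyadic interval of length $2^l$ except $(0,2^l)$. Split that interval into $(0,1)$, where $[U_tf]\les T^\kappa$, and the intervals $[2^i,2^{i+1})$. Its average is then at most $CT^\kappa\sum_{0\leq i\leq l}2^{(i-l)d}2^{-i/2}$.
\end{proof}

\begin{lem}\label{lem:sharp}
Let $2\leq q<\infty$. Let $G_k\in\cL^q\cap\cL^2$ be finitely many functions with $G_k=\psi(2^{-k}\sqrt L)G_k$. Then
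\[
\Big\|\sum_kG_k\Big\|_{\cL^q}\les\Big(\sum_k\norm{G_k}_{\cL^q}^q\Big)^{1/q}+\Big\|\sup_i\E_i\Big[\sum_{k>i}G_k\Big]\Big\|_{L^q(\sigma)}.
\]
\end{lem}

\begin{proof}
Choose $0<\gamma\leq1$ so that each $\nu_j-\nu_*$ is either $0$ or at least $\gamma$. For $\nu=\nu_j$ and $|r-r'|\leq1$ we have
\[
|r^{-\kappa}K_\nu(0,r,y)-r'^{-\kappa}K_\nu(0,r',y)|\les|r-r'|^\gamma\jb r^{-\kappa}\omega(y).
\]
For $r,r'\geq1$ this follows from \eqref{eq:B2}. For $r,r'\leq2$, write $s^{-\kappa}E_\nu(s)=s^{\nu-\nu_*}\cdot s^{-\nu}J_\nu(s)$. By Poisson's integral, the last factor and its derivative are bounded by $2^{-\nu}/\Gamma(\nu+1)$, and the estimate follows.

Take the geometric mean with the bound of Lemma \ref{lem:kernel}, and rescale. For $k\leq i$, we find that the oscillation of $r^{-\kappa}G_k$ on an interval of length $2^{-i}$ containing $r_0$ is at most $C2^{(k-i)\gamma/2}\cM[G_k](r_0)$. Thus the dyadic sharp maximal function of $[\sum_kG_k]$ is bounded by a multiple of
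\[
\sup_k\cM[G_k]+\sup_i\E_i\Big[\sum_{k>i}G_k\Big].
\]
Now apply the Fefferman--Stein inequality \cite{FS} for the doubling measure $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sob}]
The estimate \eqref{eq:LS} implies $S_q(N)\les N^s$. So the conditions are necessary, by Theorem \ref{thm:dyadic}.

Conversely, let $g=(1+L)^{s/2}f$ and $\eta(\lambda)=1-\sum_{k\geq1}\varphi(2^{-k}|\lambda|)$. For $0\leq t\leq1$, the multiplier $e^{it\lambda}\eta(\lambda)(1+\lambda^2)^{-s/2}$ is the sum of $\eta$ and of smooth bumps of size $O(2^k)$ on $\lambda\sim2^k$, $k\leq1$. By Lemma \ref{lem:kernel} it is bounded on $\cL^q$. The rest of $e^{it\sqrt L}f$ is $\sum_{k\geq1}G_k$, where
\[
G_k=2^{-ks}e^{it\sqrt L}\varphi(2^{-k}\sqrt L)g_k,\qquad\sum_k\norm{g_k}_{\cL^q}^q\les\norm g_{\cL^q}^q
\]
by \eqref{eq:LP}. If $s>\max(s_q,0)$, Theorem \ref{thm:dyadic} and the triangle inequality suffice.

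Now let $q>q_d$ and $s=s_q$. Interpolate Lemma \ref{lem:avg} with the upper bound of Theorem \ref{thm:dyadic} at an exponent in $(q_d,q)$. Note that $a_q$ is affine in $1/q$ and that $a_\infty=\kappa$. After rescaling we get, for some $\theta>0$,
\begin{align}\label{eq:gain}
\norm{\E_{k-l}[G_k]}_{L^q([0,1];L^q(\sigma))}\les2^{-\theta l}\norm{g_k}_{\cL^q},\qquad0\leq l\leq k.
\end{align}
Apply Lemma \ref{lem:sharp} for each $t$. Its first term is controlled by Theorem \ref{thm:dyadic}. For the second, separate $i<0$ from $i\geq0$:
\[
\sup_i\E_i\Big[\sum_{k>i}G_k\Big]\leq\sum_{k\geq1}\cM\E_0[G_k]+\sum_{l\geq1}\Big(\sum_{k\geq l}(\E_{k-l}[G_k])^q\Big)^{1/q}.
\]
By \eqref{eq:gain}, both sums have norm $O(\norm g_{\cL^q})$.
\end{proof}

\section{Spectral multipliers}

In this section we prove Theorem \ref{thm:mult}. Let $q=p'>q_d$ and $a=a_q$. The different time scales of the multiplier must be summed in $\ell^p$, and when $d=2$ no power of $M$ is available for this. We use the following lemma, whose proof relies on the heavy path decomposition of a tree \cite{ST}.

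\begin{lem}\label{lem:tree}
Let $1<p\leq2$ and $p<p_1<\infty$. For nonnegative sequences $(c_j)_{j\geq0}$ and $(\beta_n)_{n\geq0}$ set
\[
S=\sum_{j\geq0}c_j2^{-j/p}\sum_{|B|=2^j}\norm\beta_{\ell^{p_1}(B)}1_B,
\]
where $B$ runs over the dyadic intervals in $[0,\infty)$. Then $\norm S_p\les\norm c_{\ell^p}\norm\beta_{\ell^p}$.
\end{lem}

\begin{proof}
We may assume that $\beta$ has finite support and that $c_j=0$ for $j>J$. Put $x_B=\norm\beta_{\ell^{p_1}(B)}$. If $2\leq|B|\leq2^J$, label the halves $B',B''$ of $B$ so that $x_{B'}\leq x_{B''}$. Call $B'$ light and $B''$ heavy. By concavity, $x_B^p\leq x_{B''}^p+(p/p_1)x_{B'}^p$. Equivalently,
\[
(1-p/p_1)x_{B'}^p\leq x_{B'}^p+x_{B''}^p-x_B^p.
\]
Let $\mathcal K$ consist of the light intervals and the intervals of length $2^J$. The right side telescopes, so
\[
\sum_{K\in\mathcal K}x_K^p\les\norm\beta_{\ell^p}^p.
\]

Each $K\in\mathcal K$ starts a chain, obtained by passing repeatedly to the heavy half. Every dyadic $B$ with $1\leq|B|\leq2^J$ belongs to exactly one chain. Let $S_K$ be the part of $S$ that comes from the chain of $K$. Along this chain $x_B\leq x_K$. Hence Young's inequality for sequences gives $\norm{S_K}_p\les x_K\norm c_{\ell^p}$. Also, if $|K|=2^i$, then
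\[
\frac1{|K|}\int S_K\leq\tilde c_i\,x_K|K|^{-1/p},\qquad\tilde c_i=\sum_{j\leq i}2^{(j-i)/p'}c_j.
\]
Let $\tilde S=\sum_K1_K|K|^{-1}\int S_K$. A point lies in at most one $K$ of each length. Since $p\leq2$, we have $\norm{\tilde c}_{\ell^{p'}}\les\norm c_{\ell^p}$. H\"older's inequality at each point therefore gives $\norm{\tilde S}_p\les\norm c_{\ell^p}\norm\beta_{\ell^p}$.

If $K'\supsetneq K$, each interval in the chain of $K'$ either contains $K$ or is disjoint from it. Thus $h_K=\sum_{K'\supsetneq K}S_{K'}$ is constant on $K$, and $h_K\leq S$. Since $S^p\leq p\sum_KS_K(S_K+h_K)^{p-1}$, we obtain
\[
\int S^p\les\sum_K\int S_K^p+\int\tilde S\,S^{p-1}.
\]
H\"older's inequality finishes the proof.
\end{proof}

\begin{lem}[One frequency]\label{lem:single}
Let $U_\rho=\int\rho(t)U_t\,dt$. Its norms on $\cL^p$ and on $\cL^q$ are $O(\norm{\jb t^a\rho}_p)$. Moreover, there is $\theta>0$ such that, if $l\geq0$ and $\rho$ vanishes for $|t|<2^l$, then
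\begin{align}\label{eq:gain2}
\norm{\E_{-l}[U_\rho f]}_{L^q(\sigma)}\les2^{-\theta l}\norm{\jb t^a\rho}_p\norm f_{\cL^q}.
\end{align}
\end{lem}

\begin{proof}
The kernels are symmetric in $r,y$, so the two operator norms are equal. Once they are bounded for all $q>q_d$, we get \eqref{eq:gain2} by bilinear interpolation with the case $(p,q)=(1,\infty)$, which follows from Lemma \ref{lem:avg}. So we only have to prove
\[
\norm{y^aU_\rho f}_p\les\norm{\jb t^a\rho}_p\norm{r^af}_p.
\]

Normalize both factors on the right to be $1$. Let $\tilde\psi\in C_c^\infty(0,\infty)$ equal $1$ on $\supp\psi$. Without changing $U_\rho f$, we replace $f$ by $\tilde\psi(\sqrt L)f$, and $\rho$ by its convolution with the Schwartz function $\frac1{2\pi}\int\tilde\psi(\lambda) e^{-it\lambda}d\lambda$. By Lemma \ref{lem:kernel}, the sequences
\[
\alpha_n=\sup_{[n,n+1)}\jb t^a|\rho|,\qquad\beta_n=\sup_{[n,n+1)}\jb r^a|f|
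\]
then have $\ell^p$ norms $O(1)$. By conjugation it is enough to consider $t>0$ in
\[
U_\rho f(y)=\iint K(t,r,y)\rho(t)f(r)\,dt\,dr,
\]
where $K$ acts as $K_{\nu_j}$ on the $j$th component. This integral is the transpose of $U$ applied to $\rho\otimes f$. The part coming from $U^1$ is bounded by the dual of \eqref{eq:tail}. The part coming from $U^0$ is $\sum_QG_Q$, where $G_Q=1_{I_Q}\iint_QK\rho f$.

Fix $q_1\in(q_d,q)$ and $p_1=q_1'$. Then
\[
M^{-a}C_{q_1}(M)\les M^{a_{q_1}-a}\leq M^{1/p_1-1/p}.
\]
For $Q=A\times B$ of side $M$, the dual of Lemma \ref{lem:box} gives
\[
\norm{y^aG_Q}_{p_1}\les R_Q^aC_{q_1}(M)\norm{\rho\otimes f}_{L^{p_1}(Q)}\les M^{1/p_1-1/p}\norm\alpha_{\ell^{p_1}(A)}\norm\beta_{\ell^{p_1}(B)}.
\]

Consider the squares with $A=[M,2M)$, $M=2^j$. For them $B\subset I_Q$. Put $c_j=\norm\alpha_{\ell^p(A)}$. Given $0\leq g\in L^q$, let $g^*(y)$ be the supremum of the $L^{q_1}(dy)$ averages of $g$ over the intervals containing $y$. Then $\norm{g^*}_q\les\norm g_q$. By H\"older's inequality,
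\[
\int y^a|G_Q|\,g\les c_j2^{-j/p}\norm\beta_{\ell^{p_1}(B)}\int_Bg^*.
\]
The sum over these squares is at most $C\int Sg^*$, which is $O(\norm g_q)$ by Lemma \ref{lem:tree}. The squares with $B=[M,2M)$ are treated in the same way, with $\alpha$ and $\beta$ interchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mult}]
On functions that are constant on $\Sigma$, the operator $m(\sqrt L)$ acts as $m(|D|)$ does on radial functions in $\R^d$. So the lower bound follows from \cite{GS}.

For the upper bound let $A_p(m)=1$. By duality we may work on $\cL^q$. Since $aq>1$, we have $\sup_\tau\norm{\rho_\tau}_1\les1$. Take $\psi=1$ on $\supp\varphi$. Then $m=\sum_km_k$, where
\[
m_k(\lambda)=\varphi(2^{-k}\lambda)m(\lambda)=\psi(2^{-k}\lambda)\int\rho_{2^k}(t)e^{it2^{-k}\lambda}dt.
\]
It suffices to bound finite sums of the $G_k=m_k(\sqrt L)f$, for $f\in\cL^2\cap\cL^q$. Put $f_k=\tilde\psi(2^{-k}\sqrt L)f$, with $\tilde\psi$ as above. By \eqref{eq:LP}, $\sum_k\norm{f_k}_{\cL^q}^q\les\norm f_{\cL^q}^q$. Lemma \ref{lem:single} gives $\norm{G_k}_{\cL^q}\les\norm{f_k}_{\cL^q}$. This controls the first term in Lemma \ref{lem:sharp}.

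For the second term, split $m_k=m_{k,l}^{<}+m_{k,l}^{\geq}$ according to whether $|t|<2^l$ or $|t|\geq2^l$ in the integral. Then
\begin{align*}
\sup_i\E_i\Big[\sum_{k>i}G_k\Big]\leq{}&\sup_i\E_i\Big[\sum_{l\geq1}m^<_{i+l,l}(\sqrt L)f\Big]\\
&+\sum_{l\geq1}\Big(\sum_k\big(\E_{k-l}[m^\geq_{k,l}(\sqrt L)f_k]\big)^q\Big)^{1/q}=:I+II.
\end{align*}
By \eqref{eq:gain2} and scaling, $\norm{II}_{L^q(\sigma)}\les\norm f_{\cL^q}$.

To estimate $I$, fix a dyadic interval $B$ of length $2^{-i}$, and let $5B$ be its concentric dilate. The multiplier $\sum_lm^<_{i+l,l}$ is uniformly bounded. Its $\cL^2$ bound shows that $f1_{5B}$ contributes at most $C(\cM([f]^2))^{1/2}$ on $B$. Now let $r\in B$ and $y\notin5B$. After rescaling by $2^{i+l}$, we have $|r-y|\geq2^{l+1}\geq2|t|$. Lemma \ref{lem:kernel} therefore gives
\[
[m^<_{i+l,l}(\sqrt L)(f1_{(5B)^c})]\les2^{-l}\cM[f]\qquad\text{on }B.
\]
Hence $I\les(\cM([f]^2))^{1/2}+\cM\cM[f]$. Since $q>2$, we get $\norm I_{L^q(\sigma)}\les\norm f_{\cL^q}$, and the theorem is proved.
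\end{proof}

\begin{thebibliography}{99}

\bibitem{CS} L. Carleson and P. Sj\"olin, Oscillatory integrals and a multiplier problem for the disc, Studia Math. 44 (1972).

\bibitem{CT} J. Cheeger and M. Taylor, On the diffraction of waves by conical singularities I, Comm. Pure Appl. Math. 35 (1982).

\bibitem{Cl} L. Cladek, Radial Fourier multipliers in $\R^3$ and $\R^4$, Anal. PDE 11 (2018).

\bibitem{Co} A. C\'ordoba, The disc multiplier, Duke Math. J. 58 (1989).

\bibitem{Fe} C. Fefferman, The multiplier problem for the ball, Ann. of Math. 94 (1971).

\bibitem{FS} C. Fefferman and E. M. Stein, $H^p$ spaces of several variables, Acta Math. 129 (1972).

\bibitem{GZZ} X. Gao, J. Zhang and J. Zheng, Restriction estimates in a conical singular space: wave equation, arXiv:2007.05161.

\bibitem{GS} G. Garrig\'os and A. Seeger, Characterizations of Hankel multipliers, Math. Ann. 342 (2008).

\bibitem{GWZ} L. Guth, H. Wang and R. Zhang, A sharp square function estimate for the cone in $\R^3$, Ann. of Math. 192 (2020).

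\bibitem{He} E. Heinz, Beitr\"age zur St\"orungstheorie der Spektralzerlegung, Math. Ann. 123 (1951).

\bibitem{HNS} Y. Heo, F. Nazarov and A. Seeger, Radial Fourier multipliers in high dimensions, Acta Math. 206 (2011).

\bibitem{JZZ} Q. Jia, J. Zhang and J. Zheng, Bochner--Riesz means on a conical singular manifold, arXiv:2510.26059.

\bibitem{Ke} U. Keich, On $L^p$ bounds for Kakeya maximal functions and the Minkowski dimension in $\R^2$, Bull. London Math. Soc. 31 (1999).

\bibitem{Mo} G. Mockenhaupt, On radial weights for the spherical summation operator, J. Funct. Anal. 91 (1990).

\bibitem{MS1} D. M\"uller and A. Seeger, Inequalities for spherically symmetric solutions of the wave equation, Math. Z. 218 (1995).

\bibitem{MS2} D. M\"uller and A. Seeger, Regularity properties of wave propagation on conic manifolds and applications to spectral multipliers, Adv. Math. 161 (2001).

\bibitem{OAI} OpenAI, Critical local smoothing for the three-dimensional wave equation, preprint (2026), github.com/openai/math.

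\bibitem{PV} F. Planchon and L. Vega, Bilinear virial identities and applications, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem{PRS} M. Pramanik, K. Rogers and A. Seeger, A Calder\'on--Zygmund estimate with applications to generalized Radon transforms and Fourier integral operators, Studia Math. 202 (2011).

\bibitem{ST} D. Sleator and R. Tarjan, A data structure for dynamic trees, J. Comput. System Sci. 26 (1983).

\bibitem{Sogge} C. D. Sogge, Propagation of singularities and maximal functions in the plane, Invent. Math. 104 (1991).

\bibitem{Wa} G. N. Watson, A Treatise on the Theory of Bessel Functions, 2nd ed., Cambridge University Press, 1944.

\bibitem{Wo} T. Wolff, Recent work connected with the Kakeya problem, in: Prospects in Mathematics, Amer. Math. Soc.,
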